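# Directed Steiner Tree and Sparse Steiner Forest in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed Steiner tree is an arborescence that reaches a given set of terminals from a given root. We show that a cheapest one can be found deterministically in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$, on $n$-vertex digraphs of any density with integer costs of up to $n^{3/4}$ bits. We also give a randomized subexponential algorithm for Steiner Forest with any number of demands, on graphs of average degree up to $2^{(\log n)^{1/2-\epsilon}}$. Both algorithms build on the recent refutations of the Exponential Time Hypothesis. Hajiaghayi and Mittal (2026) used these to solve undirected Steiner Tree, and Steiner Forest with a bounded number of nets. We remove the first restriction and, on sparse graphs, the second. As a consequence, we also improve their running time for Group Steiner Tree. Our approach is to list sparse subgraphs by means of greedy bases, and to verify a solution inside such a subgraph with a protocol that uses few bits per terminal.

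## 1 Introduction

Steiner problems ask for a cheapest network that meets given connection requirements.

- In *Directed Steiner Tree*, we are given a digraph with nonnegative arc costs, a root $r$ and a set of terminals. We seek a cheapest arborescence rooted at $r$ that contains all terminals.
- In *Steiner Forest*, we are given an undirected graph with nonnegative edge costs and disjoint sets of terminals, called *nets*. We seek a cheapest edge set in which each net is connected.
- In *Group Steiner Tree*, we seek a cheapest tree that meets each of several given vertex sets.

All three generalize Steiner Tree. Their classical algorithms enumerate vertex sets or use dynamic programming over sets of terminals [DW71, FKM+07], and take exponential time in the number $n$ of vertices. The Exponential Time Hypothesis (ETH) [IPZ01] predicted that this is unavoidable. Two recent preprints [Ant26, Ope26] refute ETH, and three lines of subsequent work are relevant here.

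The first concerns tours. Koana, Kumabe and Nederlof [KKN26], and concurrently [Ham26], reduce dense instances of Hamiltonian Cycle to subexponentially many sparse ones. This has led to subexponential algorithms for the traveling salesman problem [TSP26a, TSP26b].

The second concerns undirected trees. Kundu et al. [KPS+26] solve unweighted Steiner Tree in subexponential time. Hajiaghayi and Mittal [HM26] allow edge costs, and also treat Group Steiner Tree and Steiner Forest with a bounded number of nets. Their sparsification rests on the fact that an edge of a minimum spanning forest stays in the forest when other vertices are deleted. Minimum arborescences do not have this property.

The third concerns connected sets, acyclic sets and vertex orderings [Acy26, Ord26]. Orderings involve labels of logarithmic length, as Steiner Forest does. We use none of these results.

In this paper we settle the directed problem for graphs of every density. Throughout, costs are nonnegative integers of at most $n^{3/4}$ bits.

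**Theorem 1.1.** *There is a deterministic algorithm that solves Directed Steiner Tree on $n$-vertex digraphs in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$.*

Our second result places no restriction on the number of nets.

**Theorem 1.2.** *There is a randomized algorithm that solves Steiner Forest on graphs with $n$ vertices and $m$ edges in time*
$$2^{O(n\log(2+m/n)(\log\log n)^2/\sqrt{\log n})},$$
*with error probability $2^{-\Omega(n)}$.*

To our knowledge, these are the first subexponential algorithms for Directed Steiner Tree with arc costs and for weighted Steiner Forest with linearly many nets. The proof of Theorem 1.1 also gives the following.

**Corollary 1.3.** *On $n$-vertex graphs of any density, there are deterministic algorithms for*

1. *Group Steiner Tree with $O(n)$ groups, in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$;*
2. *Steiner Forest with $q$ nets, in time $2^{O(n\log(q\log n)\log\log n/\sqrt{\log n})}$.*

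Thus Steiner Forest takes subexponential time as soon as either the average degree or the number of nets is at most $2^{(\log n)^{1/2-\epsilon}}$. We do not resolve the case in which both are large. Figure 1 gives an overview.

| Problem | Algorithm | Exponent of the running time |
|---|---|---|
| Directed Steiner Tree | enumeration | $O(n)$ |
| | This paper | $\tilde O(n/\sqrt{\log n})$ |
| Group St. Tree, $O(n)$ groups | [HM26] | $\tilde O(n/(\log n)^{1/8})$ |
| | This paper | $\tilde O(n/\sqrt{\log n})$ |
| Steiner Forest, $q\ge2$ nets | [HM26] | $o(n)$ for $q=O(1)$ |
| | This paper | $\tilde O(n\log q/\sqrt{\log n})$ |
| Steiner Forest, any nets | dynamic programming | $O(n)$ |
| | This paper | $\tilde O(n\log(2+m/n)/\sqrt{\log n})$ |

*Figure 1: Here $\tilde O$ hides powers of $\log\log n$. The algorithms of [HM26] allow costs of $n^{1-\delta}$ bits, and the one for Group Steiner Tree uses polynomial space. Ours use subexponential space.*

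Section 2 reviews the algorithms behind the refutation of ETH, which we use as a black box. Section 3 constructs the sparse subgraphs. Section 4 proves Theorem 1.1 and Corollary 1.3, and Section 5 proves Theorem 1.2.

### Technical Overview

The black box solves constraint systems of total size $N$ in time $2^{O(N/\sqrt{\log N})}$. We can therefore spend almost $\sqrt{\log n}$ bits per vertex, whereas naming a parent in a dense digraph takes $\log n$ bits.

We first list sparse subgraphs, one of which contains an optimal arborescence. Every small subset of the optimum lies in a greedy basis of a linear matroid of small rank. This is the rank-based method of Bodlaender et al. [BCKN15], in the exterior-algebra form of [Lov77, FLPS16]. A container argument in the style of [KW82] turns these bases into sparse subgraphs. The same combination has been used for tours [KKN26, TSP26a, TSP26b], and we adapt it to arborescences.

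Next we cut the solution into pieces of polylogarithmic size and guess how they are attached to each other. Cutting at a few guessed vertices goes back to Fuchs et al. [FKM+07]. Each piece is described at its root and must notify the terminals that it contains. Writing down their names would again take $\log n$ bits each. Instead, we split the list of notifications in half repeatedly, and pass the halves on between terminals that are close in the sparse graph. This takes $O(\log\log n)$ rounds, each with few bits per terminal.

For Steiner Forest we must also check that the two terminals of each demand lie in the same tree. These are linearly many equality tests on labels of $\log n$ bits. Short hashes reject every candidate that violates many demands. The surviving false candidates violate few demands, so we can cancel them by a truncated inclusion–exclusion formula, which needs longer hashes only on a few demands. The hash length doubles while the number of tested demands halves, in the spirit of batched equality testing [FKNN95].

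## 2 Notation and Review

Logarithms are binary. An *arborescence* is a tree whose arcs are directed away from its root, and a *branching* is a union of vertex-disjoint arborescences. For an arc set $X$, we write $c(X)$ for its cost and $V(X)$ for the set of its endpoints. We assume that input digraphs have no loops or parallel arcs, and that $n$ is sufficiently large.

### 2.1 Sparse Constraint Systems

Consider $N$ Boolean variables and constraints $f_j\colon\{0,1\}^{S_j}\to\{0,1\}$, where each *scope* $S_j$ is a nonempty set of variables.

**Theorem 2.1** ([Ant26, Ope26]). *Suppose that $|S_j|\le N^{9/10}$ for all $j$, that $\sum_j|S_j|=O(N)$, and that each $f_j$ can be evaluated in time $N^{O(1)}$. In deterministic time $2^{O(N/\sqrt{\log N})}$ one can*

*(a) decide whether there is a satisfying assignment;*

*(b) count the satisfying assignments.*

Part (a) is stated in this form in [KKN26, Theorem 2.2]. Part (b) is the corresponding statement for the sum that the underlying contraction algorithm of [Ant26] evaluates; see also [HM26, Sections 5.1 and 7]. Only Theorem 1.2 depends on part (b).

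### 2.2 Protocols

A *protocol* has $K=\lceil n^{1/5}\rceil$ parties, $O(\log n)$ rounds, and public data of polynomial size. Each party has a bit string as its private input. In each round, it sends a string to each party, computed from its input and the strings received in earlier rounds. At the end it accepts or rejects. All these computations are deterministic and take polynomial time.

A tuple of inputs is *accepted* if all parties accept. The protocol is *$N$-bounded* if two conditions hold on every accepted tuple:

- the inputs and the strings sent have total length at most $N$;
- each party holds, sends and receives at most $n^{0.85}$ bits in total.

**Lemma 2.2.** *Let $n\le N\le n^2$. For an $N$-bounded protocol, one can decide whether an accepted tuple exists, and count the accepted tuples, in time $2^{O(N/\sqrt{\log N})}$. The decision uses only Theorem 2.1(a).*

*Proof.* Enumerate the lengths of all inputs and strings, subject to the two bounds. There are $(N+1)^{O(K^2\log n)}=2^{O(n^{2/5}\log^2n)}$ choices.

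For each choice, introduce one variable per bit, and pad to $N$ variables with dummies that are forced to be zero. Each party contributes one constraint, stating that it accepts and that its outgoing strings are the prescribed ones. A constraint with empty scope is evaluated directly. Scopes have size at most $n^{0.85}\le N^{9/10}$, and each variable lies in at most two of them.

By induction on the rounds, the inputs determine all other variables of a satisfying assignment. Hence satisfying assignments correspond bijectively to accepted tuples with the chosen lengths. Apply Theorem 2.1. ∎

### 2.3 The Computational Model

Running times count bit operations. It suffices to compute optimal costs. To find a solution, go through the arcs or edges and delete each one whose removal does not change the optimum. What remains is an optimal solution.

Steiner Forest can always be solved in time $3^n\operatorname{poly}(n)$, by dynamic programming over the vertex sets of its trees. We may therefore assume that $\log(2+2m/n)\le\sqrt{\log n}$ in Theorem 1.2, and that $\log q\le\sqrt{\log n}$ in Corollary 1.3.

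## 3 Sparse Hosts for Arborescences

Let $G$ be a digraph with $\nu$ vertices and arcs $a_0,\dots,a_{m-1}$. Put $w(a_i)=2^mc(a_i)+2^i$. Distinct arc sets have distinct total weights, and $w(X)<w(X')$ implies $c(X)\le c(X')$.

**Definition 3.1.** An arborescence is *tight* if it has minimum weight among the arborescences with the same root and vertex set.

**Theorem 3.2.** *Let $1\le k\le\nu$. In time $2^{O(k\log(2\nu/k))}$ times a polynomial in the input size, one can list arc sets, called* hosts, *each of size at most $30\nu^2/k$, such that every tight arborescence is contained in a host.*

We first collect the small subsets of tight arborescences. Let $(b_v)_{v\in V}$ be the standard basis of $\mathbb F_2^V$. For an arc set $X$, define
$$\varphi(X)=\bigwedge_{(u,v)\in X}(b_u+b_v).$$
In characteristic two, the order of the factors is irrelevant. We have $\varphi(X)\ne0$ exactly when $X$ is a forest after directions are ignored, where two opposite arcs count as a cycle. If the arcs of $X$ have distinct heads, the *type* of $X$ is the pair consisting of its set of heads and $V(X)$.

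Let $\mathcal F_0=\{\emptyset\}$. For $j=1,\dots,k$, form all sets $X\cup\{a\}$ with $X\in\mathcal F_{j-1}$ and $a$ an arc whose head is not a head of $X$. For each type, scan these sets in order of increasing weight. Keep a set if its vector $\varphi$ is not spanned by the vectors of the sets of that type kept before. Let $\mathcal F_j$ consist of all sets kept.

**Lemma 3.3.** *For $1\le j\le k$, we have $|\mathcal F_j|\le(2\mathrm e\nu/j)^{2j}$, and $\mathcal F_j$ contains every $j$-element subset of every tight arborescence.*

*Proof.* A type is specified by $j$ heads and at most $j$ other vertices, so there are at most $(\mathrm e\nu/j)^{2j}$ types. The vectors of one type lie in a space of dimension at most $\binom{2j}{j}\le4^j$. This proves the bound.

Let $Y$ be tight and let $X\subseteq Y$ have size $j$. By induction, $X$ is scanned. Suppose that it is not kept. Then $\varphi(X)=\sum_i\varphi(X_i)$ for lighter sets $X_i$ of the same type. Since
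$$\varphi(X)\wedge\varphi(Y\setminus X)=\varphi(Y)\ne0,$$
some $i$ satisfies $\varphi(X_i)\wedge\varphi(Y\setminus X)\ne0$.

So $Y'=X_i\cup(Y\setminus X)$ is a forest with $|Y|$ arcs. It has the same vertices as $Y$, and is therefore a tree. It also has the same heads as $Y$, each occurring once. Hence $Y'$ is an arborescence with the same root and vertex set as $Y$, and it is lighter. This is a contradiction. ∎

*Proof of Theorem 3.2.* Put $D=(2\mathrm e\nu/k)^2$, so that $|\mathcal F_k|\le D^k$. For an arc set $R$, let $\deg(R)$ be the number of members of $\mathcal F_k$ that contain $R$. If $\deg(R)\ge1$, define
$$G_R=\{a:\deg(R\cup\{a\})\ge\deg(R)/D\}.$$
Then $R\subseteq G_R$. Since $\sum_a\deg(R\cup\{a\})=k\deg(R)$, we have $|G_R|\le kD\le30\nu^2/k$.

For each $R\in\mathcal F_0\cup\dots\cup\mathcal F_{k-1}$, we list $R$ itself and, if it is defined, $G_R$. The bound of Lemma 3.3 increases with $j$, so Gaussian elimination and direct counting give the stated running time.

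Let $Y$ be tight. If $|Y|<k$, then $Y$ is listed. Otherwise, Lemma 3.3 shows that every $R\subseteq Y$ with $|R|\le k$ lies in $\mathcal F_{|R|}$ and has $\deg(R)\ge1$. Start with $R=\emptyset$. As long as $|R|<k$ and $Y\not\subseteq G_R$, add an arc of $Y\setminus G_R$ to $R$. Each step divides $\deg(R)$ by more than $D$. After $k$ steps we would have $\deg(R)<|\mathcal F_k|/D^k\le1$, which is impossible. So the process stops earlier, with $Y$ contained in the host $G_R$. ∎

## 4 Directed Steiner Tree

For an instance of Directed Steiner Tree, let $\mathrm{OPT}$ be the optimal cost, and let $\mathrm{OPT}_n$ be the least cost of a solution with at most $n$ arcs. Either may be infinite. This section works towards the following statement about sparse digraphs.

**Theorem 4.1.** *Let $2\le d\le2^{3\sqrt{\log n}}$. Given an instance with at most $dn$ arcs and at most $n$ terminals besides the root, one can deterministically compute a value $Z$ with $\mathrm{OPT}\le Z\le\mathrm{OPT}_n$ in time $2^{O(n\log d\log\log n/\sqrt{\log n})}$.*

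We first derive the results for dense graphs.

*Proof of Theorem 1.1 and Corollary 1.3.* Consider an instance with $\nu=2qn$ vertices and at most $n$ terminals besides the root, where $\log q\le\sqrt{\log n}$. Smaller instances can be padded with isolated vertices.

Apply Theorem 3.2 with $k=\lceil n/\log n\rceil$. This gives $2^{O(n\log(q\log n)/\log n)}$ hosts with at most $dn$ arcs each, where $d=120q^2\log n$. Run Theorem 4.1 on every host, and let $Z$ be the least value returned.

Clearly $Z\ge\mathrm{OPT}$. A solution with at most $n$ arcs can be replaced by the tight arborescence on the same vertices, which lies in a host. Hence $Z\le\mathrm{OPT}_n$. The total time is
$$2^{O(n\log(q\log n)\log\log n/\sqrt{\log n})}.$$
Taking $q=1$ proves Theorem 1.1.

For Group Steiner Tree, replace each edge by two opposite arcs. For each group, add a new terminal that is entered by arcs of cost zero from the members of the group. Try every original vertex as the root, and apply Theorem 1.1.

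For Steiner Forest with $q$ nets, try all of the at most $q^q=2^{n^{o(1)}}$ partitions of the nets into classes. For each class, take a separate bidirected copy of the graph, whose terminals are those of the class. Add a root with an arc of cost zero to one terminal in each copy. Every solution of this instance projects to a feasible edge set of no greater cost. For the partition induced by an optimal forest, that forest gives a solution of equal cost with at most $n$ arcs. So the least value of $Z$ over all partitions is the optimum. ∎

### 4.1 The Algorithm

Let $T$ be the set of terminals, including the root $r$. We first pass to a digraph of bounded degree, using the following lemma, which is proved in Appendix A.

**Lemma 4.2.** *From a digraph $G$ with at most $dn$ arcs one can construct, in polynomial time, a digraph $H$ of out-degree at most two and total degree at most four that contains the vertices of $G$ and has the following properties.*

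1. *Every arc set of $H$ gives an arc set of $G$ of the same cost that preserves its directed paths between vertices of $G$.*
2. *Every branching of $G$ with at most $n$ arcs extends to a branching of $H$ with the same cost, the same roots, and at most $s=n(9+2\lceil\log d\rceil)$ arcs. Each vertex of the original branching keeps its root.*

Write $\operatorname{dist}$ for the unweighted distance in $H$, ignoring directions. A ball of radius $\ell$ has at most $5^\ell$ vertices. Set $L=\lceil\log n\rceil^2$.

**Definition 4.3.** A *frame* consists of a set $A\subseteq V(H)$ of at most $s/L$ *anchors* and a map $p\colon A\to T\cup A$ such that iterating $p$ from any anchor leads to $T\setminus A$.

The elements of $S=T\cup A$ are called *sites*. The *label* $\operatorname{lab}(u)$ of a site $u$ is the element of $T\setminus A$ reached from $u$ by iterating $p$. In particular, $\operatorname{lab}(u)=u$ for $u\notin A$.

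A *configuration* $x$ for the frame assigns two objects to each site $u$:

- a *piece* $P_u$, which is an arborescence of $H$ rooted at $u$, has at most $2L$ arcs, and contains $p^{-1}(u)$;
- a set $C_u\subseteq T\cap V(P_u)$ of *claimed* terminals.

We require that $\sum_u|P_u|\le s$ and that the sets $C_u$ partition $T$. A piece may be a single vertex, and pieces may overlap. The cost of $x$ is $\sum_uc(P_u)$. The *origin* of a terminal $t\in C_u$ is $o_x(t)=\operatorname{lab}(u)$.

Note that $|S|\le2n$. We encode $(P_u,C_u)$ by a preorder traversal with three bits per vertex. Two bits specify which outgoing arcs belong to the piece, and the third specifies whether the vertex is claimed. This code is prefix-free, and a configuration takes at most
$$B=3(s+2n)=O(n\log d)$$
bits. So each frame has at most $2^B$ configurations.

For a given frame, distribute the sites evenly among the $K$ parties. The input of a party is the list of codes for its sites.

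**Delivery.** Suppose that each site $u$ has a *parcel* $(t,z_t)$ for every $t\in C_u$, where the *payload* $z_t$ is a bit string. List $C_u$ in preorder as $t_1,t_2,\dots$.

In the first round, $u$ sends the whole list of parcels to $t_1$. In each later round, a terminal that holds a list of $j\ge2$ parcels keeps the first $\lceil j/2\rceil$ of them. It sends the remaining list to the terminal to which the first of the remaining parcels is addressed.

After $1+\lceil\log(2L+1)\rceil$ rounds, every parcel has reached its terminal. This holds even if the sets $C_u$ do not partition $T$. The encoding of the messages is given in Section 4.3.

A *budget* prescribes, for each party $\alpha$, a size $\sigma_\alpha$ and a cost $c_\alpha\le s2^{n^{3/4}}$, with $\sum_\alpha\sigma_\alpha\le s$.

> **Algorithm 1.**
> 1. Construct $H$ and set $Z\leftarrow\infty$.
> 2. For every frame and every budget, consider the protocol that runs the delivery with empty payloads, and in which party $\alpha$ accepts if:
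>    - (i) its input encodes valid pairs $(P_u,C_u)$ for its sites, of total size $\sigma_\alpha$ and total cost $c_\alpha$;
>    - (ii) each of its terminals receives exactly one parcel;
>    - (iii) each of its sites $u$ with $C_u\ne\emptyset$ has label $r$.
>
>    If Lemma 2.2 reports that an accepted tuple exists, set $Z\leftarrow\min(Z,\sum_\alpha c_\alpha)$.
> 3. Return $Z$.

### 4.2 Correctness

The accepted tuples are exactly the configurations that match the budget and in which every origin is $r$. The following lemma therefore gives $\mathrm{OPT}\le Z\le\mathrm{OPT}_n$.

**Lemma 4.4.**

1. *For each configuration $x$, there is an arc set of $G$, of cost at most that of $x$, that contains a path from $o_x(t)$ to $t$ for every terminal $t$.*
2. *Let $F$ be a branching of $G$ with at most $n$ arcs that contains all terminals and whose roots are terminals. Then some frame has a configuration of cost $c(F)$ in which the origin of each terminal is its root in $F$.*

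*Proof.* For every anchor $a$, the piece $P_{p(a)}$ contains a path from $p(a)$ to $a$. So the union of the pieces contains a path from $\operatorname{lab}(u)$ to $u$, and from there to each terminal of $C_u$. Lemma 4.2 now gives the first claim.

For the second claim, extend $F$ to a branching of $H$, and process its vertices from the leaves upwards. Let $Q_v$ be the subtree below $v$, cut off at the anchors chosen so far. Make $v$ an anchor if it is not a root and $|Q_v|\ge L$.

Out-degrees are at most two, so $|Q_v|\le2(1+(L-1))=2L$ for every $v$. The subtrees $Q_v$ of the anchors and roots partition the arcs. In particular, there are at most $s/L$ anchors.

Take these subtrees as the pieces, and give all other sites single-vertex pieces. For an anchor $a$, let $p(a)$ be the site whose piece contains the arc entering $a$. This site is a proper ancestor of $a$, so iterating $p$ leads to the root of the tree containing $a$.

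Finally, each root claims itself, and every other terminal is claimed by the piece containing the arc that enters it. ∎

### 4.3 Size of the Protocol

**Lemma 4.5.** *Suppose that the parties hold a configuration, and that the payloads have $O(\log^2n)$ bits each and $\Lambda$ bits in total. Then the delivery uses $O((s+\Lambda)\log\log n)$ bits. Each party sends and receives $n^{4/5}\operatorname{polylog}n$ bits.*

*Proof.* We describe how to encode first the lists, and then their senders and recipients.

*Lists.* The first terminal of a list is its recipient. Each further terminal $t_{i+1}$ is given by its rank when $T$ is sorted by distance from $t_i$, with ties broken in a fixed way. This rank is at most $\min(|T|,5^{\operatorname{dist}(t_i,t_{i+1})})$. With self-delimiting codes, the parcel for $t_{i+1}$ takes
$$O(1+\operatorname{dist}(t_i,t_{i+1})+|z_{t_{i+1}}|)$$
bits.

*Senders and recipients.* Let $\ell_0=\lceil\log_5|S|\rceil$. Define the *class* of an ordered pair of sites $(u,v)$ as $\min(\operatorname{dist}(u,v),\ell_0)$. Each site forms pairs of class $\ell$ with at most $5^\ell$ sites.

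For each ordered pair of parties $(\alpha,\alpha')$ and each $\ell$, list the pairs $(u,v)$ of class $\ell$ with $u$ at $\alpha$ and $v$ at $\alpha'$. Cut this list into consecutive *blocks* of $16^\ell$ pairs, where the last block may be shorter. The total number of blocks is at most
$$\sum_{\ell}|S|(5/16)^\ell+K^2(\ell_0+1)=O(n).$$
By the same count, each party is involved in $O(n^{4/5})$ blocks.

The string from $\alpha$ to $\alpha'$ goes through their blocks in order. For each message belonging to the current block, in lexicographic order, it contains a bit $1$, the position of the pair in the block in $4\ell$ bits, and the list of parcels. A bit $0$ closes the block. Thus naming senders and recipients costs $O(n)$ bits per round, plus $O(1+\operatorname{dist}(u,v))$ bits for each message from $u$ to $v$.

*Total length.* Fix a site $u$ and put $t_0=u$. A depth-first traversal of $P_u$ visits $t_0,t_1,t_2,\dots$ in this order, so
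$$\sum_i\operatorname{dist}(t_i,t_{i+1})\le2|P_u|.$$
At any time, the lists that stem from $u$ are disjoint intervals of this sequence. By the triangle inequality, the messages that stem from $u$ in one round therefore cost $O(|P_u|+\sum_{t\in C_u}(1+|z_t|))$ bits. Summing over $u$ gives $O(s+\Lambda)$ bits per round, and there are $O(\log\log n)$ rounds.

*Load.* Each terminal is claimed exactly once, so each site sends and receives $O(1)$ messages per round. Each message has $O(L\log^2n)$ bits, and each party has $O(n^{4/5})$ sites. ∎

### 4.4 Time Complexity

The inputs have at most $B$ bits in total, and $O(n^{4/5}L)$ bits per party. By Lemma 4.5, each protocol in Algorithm 1 is $N$-bounded for some $N=O(n\log d\log\log n)$.

There are $2^{O(s\log n/L)}=2^{O(n\log d/\log n)}$ frames and $2^{O(Kn^{3/4})}=2^{O(n^{0.95})}$ budgets. Both factors are absorbed by the running time $2^{O(N/\sqrt{\log N})}$ of Lemma 2.2. This proves Theorem 4.1. ∎

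## 5 Adaptation to Steiner Forest

Replace each edge by two opposite arcs, and put $d=2+2m/n$. Let $T$ be the union of the nets. Order each net arbitrarily, and call each pair of consecutive terminals a *demand*. There are fewer than $n$ demands, and each terminal lies in at most two.

We use the frames and configurations of Section 4. A configuration $x$ *violates* the demand $(t,t')$ if $o_x(t)\ne o_x(t')$. It is *good* if it violates no demand.

By Lemma 4.4(1), every good configuration gives a feasible edge set of no greater cost. Conversely, take an optimal forest in which every tree contains a terminal, and direct each tree away from one of its terminals. Lemma 4.4(2) then gives a good configuration of optimal cost. So it suffices to count, for each frame, the good configurations of each cost.

Put $J=\lceil\log\log n\rceil$ and $\beta=\lceil B/n\rceil+3=O(\log d)$. For each demand $i$ and each level $0\le j<J$, independently choose a uniformly random function
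$$h_{j,i}\colon T\to\{0,1\}^{\beta2^j}.$$
At level $J$, let $h_{J,i}$ be an injective map to $\{0,1\}^{2^J}$. These functions are public.

For a configuration $x$, let $D_j(x)$ be the set of demands $i=(t,t')$ with
$$h_{j,i}(o_x(t))\ne h_{j,i}(o_x(t')).$$
Every demand in $D_j(x)$ is violated, and $D_J(x)$ is the set of all violated demands.

**Lemma 5.1.** *With probability at least $1-2^{-n}$, the following holds for all frames, all configurations $x$ and all $j<J$. If $D_j(x)=\emptyset$, then $x$ violates at most $n/2^j$ demands.*

*Proof.* Fix a frame, a configuration $x$ and a level $j<J$, and suppose that $x$ violates more than $n/2^j$ demands. Each of them is missing from $D_j(x)$ with probability $2^{-\beta2^j}$, independently. Hence
$$\Pr[D_j(x)=\emptyset]\le2^{-\beta n}\le2^{-B-3n}.$$
Take a union bound over the $2^{o(n)}$ frames, the at most $2^B$ configurations of each frame, and the $J$ levels. ∎

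From now on, assume that this event holds. We write $[\,\cdot\,]$ for the indicator of a statement.

**Lemma 5.2.** *For every configuration $x$,*
$$[x\text{ is good}]=[D_0(x)=\emptyset]\,\prod_{j=1}^{J}\ \sum_{\substack{W_j\subseteq D_j(x)\\ |W_j|\le n/2^{j-1}}}(-1)^{|W_j|}.$$

*Proof.* If $x$ is good, all sets $D_j(x)$ are empty and every factor is one.

Otherwise, let $j$ be the first level with $D_j(x)\ne\emptyset$. If $j=0$, the first factor vanishes. If $j\ge1$, then $D_{j-1}(x)=\emptyset$, so Lemma 5.1 gives $|D_j(x)|\le n/2^{j-1}$. The $j$-th sum then ranges over all subsets of a nonempty set, and is zero. ∎

We evaluate this formula with the following protocol.

*Budgets.* In addition to $\sigma_\alpha$ and $c_\alpha$, a budget now prescribes nonnegative integers $\omega_{\alpha,j}$ for $1\le j\le J$, with $\sum_\alpha\omega_{\alpha,j}\le n/2^{j-1}$.

*Inputs.* In addition to the code of $(P_u,C_u)$, a site $u$ holds one *flag* bit for each terminal $t\in C_u$, each demand $i$ containing $t$, and each level $1\le j\le J$.

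*Payloads.* For each demand $i$ containing $t$, the payload $z_t$ consists of the value $h_{0,i}(\operatorname{lab}(u))$, the $J$ flags, and the values $h_{j,i}(\operatorname{lab}(u))$ at the flagged levels.

*Messages.* The parties run the delivery. In one further round, for each demand $i=(t,t')$, the party of $t$ forwards the part of $z_t$ that concerns $i$ to the party of $t'$. These parts are sent in a fixed order of the demands, so they need no addresses.

*Acceptance.* Party $\alpha$ checks conditions (i) and (ii) of Algorithm 1. For each demand $(t,t')$ with $t'$ at $\alpha$, it also checks that:

- the two hashes of level $0$ are equal;
- the two sides have the same flags;
- the two hashes differ at every flagged level.

Finally, it checks for each $j\ge1$ that exactly $\omega_{\alpha,j}$ of these demands are flagged at level $j$.

Let $W_j$ be the set of demands flagged at level $j$. The accepted input tuples correspond bijectively to the tuples $(x,W_1,\dots,W_J)$ that match the budget and satisfy $D_0(x)=\emptyset$ and $W_j\subseteq D_j(x)$ for all $j$. By Lemma 5.2, the number of good configurations of cost $\gamma$ for the frame is
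$$\sum_{\text{budgets with }\sum_\alpha c_\alpha=\gamma}(-1)^{\sum_{\alpha,j}\omega_{\alpha,j}}\cdot\#\{\text{accepted tuples}\}.$$
We compute all these numbers with Lemma 2.2, and return the least $\gamma$ for which one of them is positive.

### 5.1 Size and Time Complexity

On an accepted tuple, each payload has $O(\beta2^J+J)=O(\log^2n)$ bits. The total length of the payloads is
$$\Lambda=O\Big(n\beta+nJ+\sum_{j=1}^J\frac{n}{2^{j-1}}\,\beta2^j\Big)=O(n\log d\log\log n).$$
The flags add $O(nJ)$ input bits, and the last round adds $O(n+\Lambda)$ bits. Both add only $n^{4/5}\operatorname{polylog}n$ bits per party. By Lemma 4.5, the protocol is $N$-bounded for some
$$N=O(n\log d\,(\log\log n)^2).$$

The number of frames is unchanged, and there are still $2^{O(n^{0.95})}$ budgets. The total time is therefore $2^{O(n\log d(\log\log n)^2/\sqrt{\log n})}$. Recovering a solution as in Section 2.3 takes $m$ further runs, so the error probability is at most $(m+1)2^{-n}$. This proves Theorem 1.2. ∎

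## 6 Conclusion

We have shown that Directed Steiner Tree can be solved in subexponential time on all digraphs, and that Steiner Forest can be solved in subexponential time when the graph is sparse or the nets are not too numerous.

The main remaining question is Steiner Forest on dense graphs with many nets. Lemma 3.3 exchanges arc sets that preserve connectivity, but such an exchange need not preserve which terminals share a tree. It would also be interesting to derandomize Theorem 1.2, whose only random choice is the family of hash functions, and to remove the bound on the length of the costs.

## A Reduction to Bounded Degree

*Proof of Lemma 4.2.* For each vertex $v$ of out-degree $\Delta\ge1$, attach a complete binary tree of height $\lceil\log\Delta\rceil$, rooted at $v$ and directed away from $v$. Move the tails of the outgoing arcs of $v$ to distinct leaves of this tree. Treat the incoming arcs symmetrically, using a second tree directed towards $v$. All new arcs have cost zero.

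The resulting digraph $H$ has out-degree at most two and total degree at most four. Discarding the new arcs from an arc set proves the first property.

For the second property, replace each arc $(u,v)$ of the branching by its corresponding path from $u$ to $v$ in $H$. At most one such path enters each vertex of $G$, so the union is a branching with the same cost and roots.

It remains to count its arcs. Consider a binary tree built for $\Delta$ arcs, of which the branching uses $j$. At most $j\lceil\log d\rceil$ arcs are used in the lowest $\lceil\log d\rceil$ levels of this tree. The remaining levels contain at most $4\Delta/d$ arcs altogether.

Over all binary trees, the values $j$ sum to at most $2n$, and the values $\Delta$ sum to at most $2dn$. Including the original arcs, the total is at most
$$n+2n\lceil\log d\rceil+8n=s.\qquad∎$$
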